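# The heavy-traffic limit of the dynamic traveling repairman problem, and a disproof of the Bertsimas–van Ryzin conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamic traveling repairman problem, vehicles serve demands that appear at random times and places in the plane. The aim is to minimize the mean time a demand spends in the system. In 1993 Bertsimas and van Ryzin showed that the heavy-traffic constant lies between $4/(9\pi)$ and $\beta^2/2$, where $\beta$ is the traveling salesman constant. They conjectured that the upper value is correct. We prove that the heavy-traffic limit exists for every Riemann integrable demand density and every number of vehicles. It is governed by one universal constant $\kappa$, which we identify through a linear program over occupation measures. We then prove that $4/(9\pi)<\kappa<\beta^2/2$, so the conjecture is false.

## 1. Introduction

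### 1.1 The problem

Demands arrive as a Poisson process on $\mathbb R^2\times(0,\infty)$ with intensity $\lambda f(x)\,dx\,dt$. The probability density $f$ is Riemann integrable, that is, bounded, compactly supported and continuous almost everywhere. Each demand carries an independent copy of an on-site service time $\xi\ge0$, with $\mathbb E\xi>0$ and $\mathbb E\xi^2<\infty$.

There are $m$ vehicles, each of speed at most $v$. A vehicle serves one demand at a time by standing at its location for its service time. The demand then leaves. The system starts empty.

A *policy* is any non-anticipating way of operating the vehicles: the arrivals after time $t$ must be independent of everything that has happened by time $t$. Policies may use memory, clocks and randomization.

Let $N(B,t)$ be the number of demands present in $B$ at time $t$, and put
$$
\bar N(B,t)=\frac1t\int_0^t\mathbb E N(B,s)\,ds .
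$$
In accordance with Little's law, the *mean system time* of a policy is
$$
T=\limsup_{t\to\infty}\bar N(\mathbb R^2,t)/\lambda .
$$
A policy is *spatially unbiased* if $T<\infty$ and $\bar N(B,t)\to\lambda T\int_Bf$ for every Borel set $B$. This says that the mean system time does not depend on location. Let $T^*$ be the infimum of $T$ over all policies, and $T_U^*$ the infimum over unbiased policies.

The load is $\rho=\lambda\,\mathbb E\xi/m$. *Heavy traffic* means that $\lambda$ increases so that $\rho\uparrow1$, with everything else fixed. Write
$$
\varepsilon=1-\rho,\qquad b=\frac{mv\varepsilon}{\lambda},\qquad 
\Phi=\Big(\int f^{2/3}\Big)^3,\qquad \Phi_U=\Big(\int f^{1/2}\Big)^2 .
$$
Thus $b$ is the distance the fleet can afford to travel per demand. For a uniform density, both $\Phi$ and $\Phi_U$ equal the area of the region.

### 1.2 Previous results

Beardwood, Halton and Hammersley [1] proved that the expected length of the shortest tour through a Poisson process of intensity $t$ in $[0,L]^2$ is $(\beta\sqrt t+o(1))L^2$ as $L\to\infty$. Numerically $\beta\approx0.7124$. The best proved bounds are $0.6421\le\beta\le0.8810$ [8].

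Bertsimas and van Ryzin introduced the dynamic problem and showed that $T^*$ has order $(1-\rho)^{-2}$ [2, 3]. In [4], under regularity assumptions, they obtained
$$
\frac{4}{9\pi}\le\liminf_{\rho\uparrow1}\frac{\lambda b^2T^*}{\Phi}\le\limsup_{\rho\uparrow1}\frac{\lambda b^2T^*}{\Phi}\le\frac{\beta^2}{2}, \tag{1}
$$
and the same bounds for $T_U^*$ with $\Phi_U$. The two constants differ by a factor of about $1.8$. The upper bound comes from policies that collect demands in small districts and serve each batch along an optimal tour. Bertsimas and van Ryzin conjectured that these policies are asymptotically optimal, so that the true constant is $\beta^2/2$.

A matching lower bound with constant $\beta^2/2$ has since been attributed to Xu's thesis [19]. It is quoted as a theorem in [5, 17] and used, for example, in [18]. I have not been able to consult the thesis. Theorem 2 below shows that the bound cannot hold over all policies, or over all unbiased policies. Recent work [6] determines the order of magnitude in a more general model, but not the constant.

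### 1.3 New results

Let $\mathbb T_L=\mathbb R^2/L\mathbb Z^2$, identified with $[0,L)^2$. For finite $S\subset\mathbb T_L$, let $\operatorname{tour}(S)$ be the length of a shortest closed curve in $\mathbb T_L$ through $S$. It is $0$ if $|S|\le1$. Fix $\delta>0$, and let $\Pi$ be a Poisson process of intensity $\delta$ on $\mathbb T_L$.

Consider probability measures $\mu$ on pairs $(X,S)$ of finite sets with $S\subset X\subset\mathbb T_L$. Here $X$ is a backlog and $S$ is the part of it that is served. Define the linear program
$$
J(L,\delta)=\inf_\mu\ \frac1{L^2}\int\Big(|X|+\frac{\operatorname{tour}(S)}{\delta}\Big)\,d\mu \tag{2}
$$
subject to
$$
\int\Big(\mathbb E\,g\big((X\setminus S)\cup\Pi\big)-g(X)\Big)\,d\mu=0\qquad\text{for all bounded measurable }g. \tag{3}
$$
The law of $(\Pi,\Pi)$ is feasible, so $J$ is finite.

**Theorem 1.** *There is a constant $I$ such that*
$$
|J(L,\delta)-I|\le2\delta+\frac{8}{L\delta}\qquad\text{for all }L,\delta>0. \tag{4}
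$$
*Put $\kappa=4I^3/27$. For all $f$, $m$, $v$ and $\xi$ as above, as $\rho\uparrow1$,*
$$
T^*\sim\kappa\,\frac{\lambda\big(\int f^{2/3}\big)^3}{m^2v^2(1-\rho)^2},
\qquad
T_U^*\sim\kappa\,\frac{\lambda\big(\int f^{1/2}\big)^2}{m^2v^2(1-\rho)^2}.
$$

**Theorem 2.** *The constant satisfies*
$$
\frac4{9\pi}<\kappa<\frac{\beta^2}{2}.
$$

So both bounds in (1) are strictly improved. The conjecture fails for every density and every fleet size, in both its biased and unbiased forms.

The gaps that the proof of Theorem 2 certifies are very small, and I do not determine the numerical value of $\kappa$. Like $\beta$, it is given as a limit, here with the explicit error bound (4).

### 1.4 Method

The main idea comes from the work of Cai, Rosenbaum and Tankov [7] on tracking a semimartingale with small intervention costs. They cut the problem into small windows and freeze the coefficients in each. They rescale so that deviation and intervention costs balance. In the limit, the occupation measure of an arbitrary strategy satisfies a linear stationarity constraint. The total cost is therefore at least an integral of values of a local linear program. Such programs go back to Manne [16] and to Kurtz and Stockbridge [13].

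Here the windows are small squares in space, the deviation is the configuration of waiting demands, and an intervention is a tour. Section 3 carries out this argument. Section 4 shows that the resulting bound is attained by real vehicles, which cannot intervene everywhere at once. Sections 6 and 7 prove the strict inequalities. The use of a rare local configuration in Section 6 follows Frieze and Pegden [10].

We use three standard facts.

* **Few's bound** [9]. There is an absolute constant $C$ with $\operatorname{tour}(S)\le CL\sqrt{|S|}$.
* **Kingman's bound** [12]. If $Y_1,Y_2,\dots$ are i.i.d. with negative mean and finite variance, then $\mathbb E\sup_{j\ge0}(Y_1+\dots+Y_j)\le\operatorname{Var}Y_1/(2|\mathbb EY_1|)$.
* **Mecke's formula** [14, Theorem 4.1]. For a Poisson process $P$ with intensity measure $\nu$ and measurable $g\ge0$, we have $\mathbb E\sum_{z\in P}g(z,P)=\int\mathbb E\,g(z,P\cup\{z\})\,\nu(dz)$.

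## 2. The local problem

### 2.1 Patching

The following is a standard patching argument; compare Karp [11].

**Lemma 3.** *Let $Q$ be a square of side $a$, in the plane or in a torus. Take finitely many rectifiable arcs, of total length $D$, whose endpoints lie on $\partial Q$. Then some closed curve of length at most $D+6a$ contains all the arcs and all of $\partial Q$.*

*Proof.* The arcs and $\partial Q$ form a connected graph whose vertices are the corners and the endpoints of the arcs. The odd-degree vertices, if there are any, cut $\partial Q$ into an even number of intervals. One of the two alternating families of intervals has length at most $2a$. Doubling this family makes all degrees even, so there is an Euler circuit. ∎

We need two consequences for $Q=[0,L]^2$.

**(P1)** *For finite $S\subset[0,L)^2$, some closed planar curve through $S$ and the origin has length at most $\operatorname{tour}(S)+7L$.*

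To see this, cut an optimal toroidal tour along $\partial Q$ and apply Lemma 3. If the tour misses $\partial Q$, first join it to $\partial Q$ by a doubled segment of total length at most $L$.

**(P2)** *Let $S$ be a finite subset of the interior of $Q$ that is covered by $m$ rectifiable paths. If these paths travel a total distance $D$ in the interior of $Q$, then $\operatorname{tour}(S)\le D+(m+6)L$.*

To see this, choose finitely many maximal excursions of the paths in the interior of $Q$ that cover $S$. At most $2m$ of their endpoints are not on $\partial Q$. Extend each such end to $\partial Q$ at cost at most $L/2$, and apply Lemma 3.

### 2.2 Episodes and rules

Let $\Pi^1,\dots,\Pi^n$ be independent copies of $\Pi$, called *layers*. An *episode* is a random sequence
$$
X_k=R_{k-1}\cup\Pi^k,\qquad S_k\subset X_k,\qquad R_k=X_k\setminus S_k\qquad(1\le k\le n)
$$
such that $R_0=R_n=\emptyset$ and $\Pi^k$ is independent of $R_{k-1}$ for every $k$. We say that $S_k$ is *removed at step $k$*.

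The expected number of points in an episode is $n\delta L^2$. Its waiting cost and distance cost per point are
$$
\mathsf w=\frac{1}{n\delta L^2}\sum_{k=1}^n\delta\,\mathbb E|X_k|,\qquad
\mathsf d=\frac{1}{n\delta L^2}\sum_{k=1}^n\mathbb E\operatorname{tour}(S_k).
$$

A *rule* produces an episode by choosing $S_k$ as a measurable function of $\Pi^1,\dots,\Pi^k$ and independent randomness. It is *symmetric* if translating all its inputs translates the law of its output. Any rule can be made symmetric without changing $\mathsf w$ or $\mathsf d$: translate the inputs by one independent uniform vector of $\mathbb T_L$, apply the rule, and translate back.

**Lemma 4.** *(a) Every episode satisfies $\mathsf w+\mathsf d\ge J(L,\delta)$.*

*(b) There are symmetric rules with $\mathsf w+\mathsf d$ arbitrarily close to $J(L,\delta)$.*

*Proof.* (a) Consider the occupation measure $\mu=\frac1n\sum_k\operatorname{Law}(X_k,S_k)$. Its cost in (2) is $\mathsf w+\mathsf d$. Let $\Pi$ be an additional independent layer. Since $R_0=R_n$,
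$$
\sum_{k=1}^n\mathbb E\,g(R_k\cup\Pi)=\sum_{k=1}^n\mathbb E\,g(R_{k-1}\cup\Pi)=\sum_{k=1}^n\mathbb E\,g(X_k).
$$
So $\mu$ satisfies (3).

(b) Let $\mu$ be feasible with finite cost $c$. Let $\mathcal K(X,dS)$ be a version of the conditional law of $S$ given $X$ that is always supported on subsets of $X$.

Draw a fictitious initial set $\tilde R_0$ with the $\mu$-law of $X\setminus S$. Recursively put $\tilde X_k=\tilde R_{k-1}\cup\Pi^k$, draw $\tilde S_k$ from $\mathcal K(\tilde X_k,\cdot)$, and put $\tilde R_k=\tilde X_k\setminus\tilde S_k$. By (3) and induction, each $(\tilde X_k,\tilde S_k)$ has law $\mu$.

Define a rule by $S_k=\tilde S_k\cap X_k$ for $k<n$, and $S_n=X_n$. Then $X_k\subset\tilde X_k$. The function $\operatorname{tour}$ is monotone, and Few's bound gives $\mathbb E\operatorname{tour}(S_n)\le CL\sqrt{n\delta L^2}$. Hence $\mathsf w+\mathsf d\le c+C/\sqrt{n\delta}$. Take $c$ close to $J$, take $n$ large, and symmetrize. ∎

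For a symmetric rule, add a point $x$ to layer $j$. The probability $q_{jk}$ that it is removed at step $k$ does not depend on $x$. By Mecke's formula,
$$
\sum_{k\ge j}q_{jk}=1,\qquad \mathsf w=\frac\delta n\sum_{j\le k}q_{jk}\,(k-j+1). \tag{5}
$$

## 3. A lower bound for every policy

**Proposition 5.** *Suppose that $J_-:=J(L,\delta)-2\delta-(m+6)/(L\delta)$ is positive. Then*
$$
\liminf_{\rho\uparrow1}\lambda b^2T^*\ge\tfrac4{27}J_-^3\,\Phi,\qquad
\liminf_{\rho\uparrow1}\lambda b^2T_U^*\ge\tfrac4{27}J_-^3\,\Phi_U .
$$

*Proof.* Fix $\rho<1$ and a policy with $T<\infty$. Let $\bar D(B,t)$ be the expected total distance traveled in $B$ by time $t$, divided by $t$.

**Step 1: the travel budget.** Since $T<\infty$, there are times $t_j\to\infty$ along which $\mathbb EN(\mathbb R^2,t_j)$ is bounded. By Cauchy–Schwarz, the expected total service requirement of the demands present at time $t_j$ is at most
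$$
\big(\mathbb EN(\mathbb R^2,t_j)\cdot\lambda t_j\,\mathbb E\xi^2\big)^{1/2}=o(t_j).
$$
So by time $t_j$ the vehicles have spent an expected total time of at least $m\rho t_j-o(t_j)$ standing still. Therefore
$$
\limsup_j\bar D(\mathbb R^2,t_j)\le mv(1-\rho)=\lambda b. \tag{6}
$$

**Step 2: one cell.** Let $\ell>0$, and let $Q$ be an open square of side $L\ell$ on which $f\ge\phi>0$. We claim that, as $t\to\infty$,
$$
\lambda\phi\ell^3\,\bar N(Q,t)+\bar D(Q,t)\ \ge\ J_-\,\lambda\phi\ell\,\operatorname{area}(Q)-o(1). \tag{7}
$$

Mark each demand arriving at $x\in Q$ with probability $\phi/f(x)$, independently of everything else. Put $\tau=1/(\lambda\phi\ell^2)$. Cut time into slots of length $\delta\tau$, and let $n=\lfloor t/(\delta\tau)\rfloor$. After magnifying $Q$ by $1/\ell$, the marked arrivals in successive slots are independent layers.

For $k<n$, let $S_k$ consist of the marked demands that leave during slot $k$. Let $S_n=X_n$. This is an episode, because the policy is non-anticipating.

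A time interval of length $s$ meets at most $s/(\delta\tau)+2$ slots. Hence
$$
\sum_k\mathbb E|X_k|\le\frac{t\,\bar N(Q,t)}{\delta\tau}+2n\delta L^2 .
$$
Applying (P2) to each slot $k<n$, and Few's bound to $S_n$, gives
$$
\sum_k\mathbb E\operatorname{tour}(S_k)\le\frac{t\,\bar D(Q,t)}{\ell}+n(m+6)L+O(\sqrt n).
$$
Lemma 4(a) now yields
$$
\frac{t\,\bar N(Q,t)}{\delta\tau}+\frac{t\,\bar D(Q,t)}{\delta\ell}\ \ge\ nL^2J_--O(\sqrt n).
$$
Multiplying by $\delta\ell/t$ proves (7).

**Step 3: summing over cells.** Fix $\eta>0$. Tile the plane by squares $Z_i$ of side $h$, and put $\phi_i=\inf_{Z_i}f$. Call $Z_i$ *good* if $0<\sup_{Z_i}f\le(1+\eta)\phi_i$. All sums in this step are over good squares.

Take $\alpha=1/3$ for the bound on $T^*$, and $\alpha=1/2$ for the bound on $T_U^*$. Put
$$
F=\sum_ih^2\phi_i^{1-\alpha}.
$$
Almost every point of $\{f>0\}$ is a continuity point of $f$, and so lies in a good square for all small $h$. By bounded convergence, $F\to\int f^{1-\alpha}$ as $h\to0$.

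Fix $h$ with $F>0$, and set
$$
u=\frac{3b}{2J_-F},\qquad \ell_i=u\,\phi_i^{-\alpha}.
$$
Pack $Z_i$ with $\lfloor h/(L\ell_i)\rfloor^2$ disjoint open cells of side $L\ell_i$. They cover a fraction $1-O(b)$ of its area. Sum (7) over all cells, use (6), and divide by $\lambda$:
$$
u^3\limsup_j\sum_i\phi_i^{1-3\alpha}\,\bar N(Z_i,t_j)+b\ \ge\ (1-O(b))\,J_-uF=(1-O(b))\,\tfrac32b .
$$
The implied constant does not depend on the policy. Rearranging,
$$
b^2\limsup_j\sum_i\phi_i^{1-3\alpha}\,\bar N(Z_i,t_j)\ \ge\ (1-O(b))\,\tfrac4{27}J_-^3F^3 .
$$

If $\alpha=1/3$, the limit superior is at most $\lambda T$. If $\alpha=1/2$ and the policy is unbiased, it equals
$$
\lambda T\sum_i\phi_i^{-1/2}\int_{Z_i}f\ \le\ (1+\eta)\,\lambda TF.
$$
Take the infimum over policies. Then let $\rho\uparrow1$, $h\to0$ and $\eta\to0$, in that order. ∎

## 4. Turning a local rule into a policy

**Proposition 6.** *Take a symmetric rule with costs $\mathsf w,\mathsf d$. Put $\mathsf w'=\mathsf w+\delta$ and $\mathsf d'=\mathsf d+(m+7)/(L\delta)$. Then*
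$$
\limsup_{\rho\uparrow1}\lambda b^2T^*\le\mathsf w'\mathsf d'^{\,2}\,\Phi,\qquad
\limsup_{\rho\uparrow1}\lambda b^2T_U^*\le\mathsf w'\mathsf d'^{\,2}\,\Phi_U .
$$

We run the rule in many small cells and stagger their phases, so that work is released at a nearly constant rate.

*Proof.* Fix $h,\eta>0$ and $\alpha\in\{1/3,1/2\}$. Implied constants may depend on all fixed data, including the rule and its length $n$. They do not depend on $\varepsilon$, time or location. We take $\varepsilon$ sufficiently small.

**Step 1: scales.** Tile the plane by squares of side $h$. Let $Z_1,\dots,Z_M$, the *zones*, be those on which $f$ is not identically zero. In this section put $\phi_i=\sup_{Z_i}f$ and $p_i=\int_{Z_i}f$, and define
$$
F=\sum_ih^2\phi_i^{1-\alpha},\qquad u=\frac{b}{(1+\eta)\,\mathsf d'F},
$$
$$
\ell_i=u\phi_i^{-\alpha},\qquad \tau_i=\frac1{\lambda\phi_i\ell_i^2},\qquad\Delta_i=\delta\tau_i .
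$$
Then $\ell_i\asymp\varepsilon$ and $\Delta_i\asymp\varepsilon^{-2}$. Also $F\to\int f^{1-\alpha}$ as $h\to0$.

Cover $Z_i$ by a square array of $K_i=\lceil h/(L\ell_i)\rceil^2$ cells of side $L\ell_i$. The *mass* of such a cell $Q$ is $\int_{Q\cap Z_i}f$, which is $O(\varepsilon^2)$.

Sort the cells of the array by mass, and deal them cyclically into $mn$ classes. The masses of two classes then differ by at most the largest mass of a cell. So each class has
$$
\frac{K_i}{mn}+O(1)\ \text{ cells, of total mass }\ \frac{p_i}{mn}+O(\varepsilon^2). \tag{8}
$$
Label the classes by pairs $(a,c)$, where $a$ is a vehicle and $c\in\mathbb Z/n\mathbb Z$ is a phase. Vehicle $a$ *owns* the cells of the classes $(a,c)$.

**Step 2: the policy.** The policy simulates the demand process at negative times. Simulated demands are handled exactly like real ones, including their service times, but are not counted in $N$.

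On the array of zone $i$, the policy also generates independent Poisson *dummy* points with intensity $\lambda(\phi_i-f\mathbf 1_{Z_i})$. Dummies need no service. Together with the demands of $Z_i$, they form a Poisson process of constant intensity $\lambda\phi_i$ on the array.

Zone $i$ is *inspected* at the times $k\Delta_i$, $k\in\mathbb Z$. The points arriving in one cell between consecutive inspections, magnified by $1/\ell_i$, form a layer. Each cell runs consecutive independent copies of the rule, without distinguishing dummies from demands. A cell of phase $c$ performs step $j$ at the inspections $k\equiv c+j\pmod n$. Write $S_{Q,k}$ for the magnified set removed in cell $Q$ at inspection $k$.

At each inspection with $k\ge1$, zone $i$ issues one *job* to every vehicle. The job consists of the following:

1. Drive from the vehicle's initial position to the array.
2. Follow a serpentine path through the lower-left corners of all $K_i$ cells.
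3. At each cell $Q$ that the vehicle owns, follow the curve given by (P1) for $S_{Q,k}$, and serve the demands of that set.
4. Return to the initial position.

By adding idle time, we make the duration of the job exactly
$$
\sigma_{i,k}=\frac1v\Big[C_0+K_iL\ell_i+\ell_i\sum_Q\big(\operatorname{tour}(S_{Q,k})+7L\big)\Big]+\sum_Q(\text{service time of }S_{Q,k}).
$$
The sums are over the cells the vehicle owns, and $C_0$ is a constant covering items 1 and 4. Each vehicle performs its jobs in order of issue, with ties broken by the zone index. This defines a non-anticipating policy. We now fix one vehicle.

**Step 3: the load.** At any inspection, the $n$ classes of the vehicle are at the $n$ different steps of the rule. By Mecke's formula, a cell of mass $p$ removes on average $\lambda p\Delta_i\sum_{j\le k}q_{jk}$ demands at step $k$. By (5) and (8), the expected service time in a job is therefore
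$$
\mathbb E\xi\cdot\lambda\Delta_i\big(p_i/m+O(\varepsilon^2)\big)=\rho p_i\Delta_i+O(1).
$$
By (8), the expectation of the square bracket in $\sigma_{i,k}$ is
$$
\frac{K_i\ell_i}{m}\big(mL+\delta L^2\mathsf d+7L\big)+O(1)=\frac{\lambda\Delta_i}{m}\,\mathsf d'h^2\phi_i\ell_i+O(1).
$$
Here we used $K_iL^2\ell_i^2=h^2+O(\varepsilon)$ and $\delta=\lambda\phi_i\ell_i^2\Delta_i$. Thus $\mathbb E\sigma_{i,k}=r_i\Delta_i+O(1)$, where
$$
r_i=\rho p_i+\frac{\lambda\mathsf d'}{mv}\,h^2\phi_i\ell_i,\qquad
\sum_ir_i=\rho+\frac{\lambda\mathsf d'uF}{mv}=1-\frac{\eta\varepsilon}{1+\eta}.
$$

Put $r_i'=r_i+\eta\varepsilon/((1+\eta)M)$. Then $\sum_ir_i'=1$ and $r_i'=p_i+O(\varepsilon)$. The variables $Y_{i,k}=\sigma_{i,k}-r_i'\Delta_i$ satisfy, for some $c_0>0$,
$$
\mathbb EY_{i,k}\le-c_0/\varepsilon,\qquad\operatorname{Var}Y_{i,k}=O(\varepsilon^{-2}). \tag{9}
$$
The variance bound holds because the random part of $\sigma_{i,k}$ is a sum of $O(\varepsilon^{-2})$ independent cell contributions. Each has a bounded second moment, since an episode contains a Poisson number of points of mean $n\delta L^2$ and $\mathbb E\xi^2<\infty$.

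For fixed $i$, the $Y_{i,k}$ are i.i.d. along each residue class of $k$ modulo $n$. Indeed, these inspections fall at the same step of different episodes in every cell.

**Step 4: the workload.** Let $W(t)$ be the remaining duration of all jobs issued to the vehicle up to and including time $t$. Then
$$
W(t)=\sup_{0\le s\le t}\big\{\text{duration of the jobs issued in }[s,t]-(t-s)\big\}.
$$
Zone $i$ issues at most $(t-s)/\Delta_i+1$ jobs in $[s,t]$. Since $\sum_i r_i'=1$, it follows that
$$
W(t)\le\sum_ir_i'\Delta_i+G(t),\qquad 
G(t)=\sum_i\max\Big\{0,\ \sup_{s\le t}\sum_{k:\,s\le k\Delta_i\le t}Y_{i,k}\Big\}.
$$
Split each inner sum into its $n$ residue classes and read each class backwards from $t$. Kingman's bound and (9) give $\mathbb EG(t)=O(1/\varepsilon)$, uniformly in $t$. Also, with $\bar\tau=\sum_ip_i\tau_i$,
$$
\sum_ir_i'\Delta_i=\delta\bar\tau+O(1/\varepsilon).
$$

**Step 5: a tagged demand.** Add a demand at $x\in Z_i$ at time $s>0$, with an independent service time. Let $T(x,s)$ be its expected system time.

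Suppose it belongs to layer $j$ of its episode. It enters a job at one of the next $n$ inspections $t_1,\dots,t_n$ of its zone. The expected time until this happens is at most $\Delta_i\sum_{k\ge j}q_{jk}(k-j+1)$. Its further delay is at most its vehicle's workload at that inspection.

The added demand changes only one episode of one cell. So it raises the workload by at most the total touring and service time of that modified episode, which has mean $O(1)$. Bounding $G$ at the random inspection by $G(t_1)+\dots+G(t_n)$, we get
$$
T(x,s)\le\Delta_i\sum_{k\ge j}q_{jk}(k-j+1)+\delta\bar\tau+O(1/\varepsilon). \tag{10}
$$
Averaging over $s$ and using (5),
$$
\limsup_{t\to\infty}\frac1t\int_0^tT(x,s)\,ds\le\mathsf w\tau_i+\delta\bar\tau+O(1/\varepsilon). \tag{11}
$$
The integral $\int_0^tN(\mathbb R^2,s)\,ds$ is at most the sum of the system times of the demands arriving by time $t$. So Mecke's formula gives $T\le\mathsf w'\bar\tau+O(1/\varepsilon)$.

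Take $\alpha=1/3$. Then $\bar\tau=\sum_ip_i\phi_i^{-1/3}/(\lambda u^2)\le F/(\lambda u^2)$, and hence
$$
\lambda b^2T^*\le(1+\eta)^2\,\mathsf w'\mathsf d'^{\,2}F^3+O(\varepsilon).
$$
Letting $\varepsilon\to0$ and then $h,\eta\to0$ proves the first assertion.

**Step 6: exact unbiasedness.** Take $\alpha=1/2$. Then all $\tau_i$ equal $\bar\tau=1/(\lambda u^2)$, and all $\Delta_i$ have a common value $\Delta$.

We use Loynes's monotonicity argument [15]. Moving the tagged demand later by $n\Delta$ is equivalent in law to starting the execution of jobs $n\Delta$ earlier. This can only increase its system time. So the system time of a demand added at $(x,s+jn\Delta)$ increases stochastically with the integer $j$. By (10), its limit law has finite mean.

It follows that
$$
T(x)=\lim_{t\to\infty}\frac1t\int_0^tT(x,s)\,ds
$$
exists. It also follows that, for fixed $x$, the system times are uniformly integrable in $s$. Indeed, up to an additive $\Delta$, each is dominated by one of $n$ limit laws. By (11), $T(x)\le\bar T$ on all zones, for a constant $\bar T=\mathsf w'\bar\tau+O(1/\varepsilon)$.

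Now modify the policy. Hold each real or simulated demand at $x$ for the time $\bar T-T(x)$ before passing it to its cell. A location-dependent time shift preserves the law of the two-sided Poisson input. So the time-averaged expected system time at every $x$ is now exactly $\bar T$.

Let $H(x,s)$ be the system time of an added demand under the modified policy. By Mecke's formula, uniform integrability and bounded convergence,
$$
\bar N(B,t)=\lambda\int_Bf(x)\,\frac1t\int_0^t\mathbb E\min\{H(x,s),\,t-s\}\,ds\,dx\ \longrightarrow\ \lambda\bar T\int_Bf .
$$
So the policy is unbiased, and
$$
\lambda b^2T_U^*\le\lambda b^2\bar T=(1+\eta)^2\,\mathsf w'\mathsf d'^{\,2}F^2+O(\varepsilon).
$$
Letting $\varepsilon\to0$ and then $h,\eta\to0$ completes the proof. ∎

## 5. Proof of Theorem 1

By the arithmetic–geometric mean inequality, $\mathsf w'\mathsf d'^{\,2}\le\frac4{27}(\mathsf w'+\mathsf d')^3$. So Proposition 6 and Lemma 4(b) give
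$$
\limsup_{\rho\uparrow1}\lambda b^2T^*\le\frac4{27}\Big(J(L,\delta)+\delta+\frac{m+7}{L\delta}\Big)^3\Phi, \tag{12}
$$
and likewise for $T_U^*$ and $\Phi_U$.

Compare (12) with Proposition 5 in any one system with $m=1$. For all $L,\delta,L',\delta'>0$ we obtain
$$
J(L,\delta)-2\delta-\frac7{L\delta}\ \le\ J(L',\delta')+\delta'+\frac8{L'\delta'} .
$$
This is trivial when the left side is not positive. Define $I$ as the infimum of the right side over $L'$ and $\delta'$. Then (4) holds.

For general $m$ and $f$, take $\delta=L^{-1/2}$ and let $L\to\infty$ in Proposition 5 and (12). This gives $\lambda b^2T^*\to\kappa\Phi$ and $\lambda b^2T_U^*\to\kappa\Phi_U$. These are the stated asymptotics, since $\kappa>0$ by Section 7. ∎

## 6. Postponing demands beats exhaustive tours: $\kappa<\beta^2/2$

We must show that $I<\frac32\beta^{2/3}$. Put $t_0=\beta^{2/3}$. Since $5/8\le\beta\le1$, we have $0.7\le t_0\le1$, and hence
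$$
t_0+t_0^{-1/2}\le2. \tag{13}
$$
Removing everything at intervals of length $t_0$ costs asymptotically $t_0/2+\beta/\sqrt{t_0}=\frac32\beta^{2/3}$ per point. This is the conjectured value. We improve on it by postponing certain points for one round.

Let $n$ be even, let $\delta=2t_0/n$, and let $L\ge156$ be a multiple of $78$. Let $P_1$ be the union of the first $n/2$ layers and $P_2$ the union of the others. These are independent Poisson processes of intensity $t_0$.

Divide $\mathbb T_L$ into *blocks* of side $78$. Divide each block into $169$ squares of side $6$, and put a concentric unit square in each. Call a block *special* if $P_1$ has exactly one point in each of its $169$ unit squares and no other point in the block. A block has area $6084$, so it is special with probability
$$
p=t_0^{169}e^{-6084\,t_0}\ge e^{-6084}.
$$

**Deleting a special block saves length $377$.** Let $P$ be any finite set that agrees with $P_1$ on a given special block. The open discs of radius $5/2$ about the $169$ points are disjoint and lie in the interior of the block. An optimal tour of $P$ visits the center of each disc and also leaves the disc. So it has length at least $5\cdot169=845$ in the interior of the block.

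Delete this part of the tour. What remains is a finite, possibly empty, family of arcs with endpoints on the boundary of the block. Lemma 3 closes them up at cost at most $6\cdot78=468$. Thus deleting the $169$ points lowers $\operatorname{tour}(P)$ by at least $845-468=377$.

Let $V$ be the set of points of $P_1$ in special blocks, and let $\nu$ be the number of special blocks. Treating the blocks one at a time gives
$$
\operatorname{tour}(P_1\setminus V)\le\operatorname{tour}(P_1)-377\nu .
$$

**Postponing a special block costs at most $338+o(1)$.** With the convention $\operatorname{dist}(x,\emptyset)=L$,
$$
\operatorname{tour}(P_2\cup V)\le\operatorname{tour}(P_2)+2\sum_{x\in V}\operatorname{dist}(x,P_2).
$$
The set $V$ is independent of $P_2$. For every $x$, as $L\to\infty$,
$$
2\,\mathbb E\operatorname{dist}(x,P_2)\le2\int_0^\infty e^{-\pi t_0s^2}\,ds+2Le^{-\pi t_0L^2/4}=t_0^{-1/2}+o(1).
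$$
A postponed point also waits an extra time $t_0$. By (13), the expected extra cost is at most $2+o(1)$ per point, which is $338+o(1)$ per special block.

**The rule.** Remove $P_1\setminus V$ at step $n/2$, remove $P_2\cup V$ at step $n$, and remove nothing at other steps. The expected number of points is $2t_0L^2$, and $\mathbb E\nu=pL^2/6084$. By [1], $\mathbb E\operatorname{tour}(P_i)\le(\beta\sqrt{t_0}+o(1))L^2$. Therefore
$$
J(L,\delta)\le\mathsf w+\mathsf d\le\frac{t_0+\delta}{2}+\frac{\beta}{\sqrt{t_0}}-\frac{(377-338)\,p}{2t_0\cdot6084}+o(1).
$$
Let $L\to\infty$ and then $n\to\infty$. By (4),
$$
I\le\tfrac32\beta^{2/3}-e^{-6090}.
$$
Hence $\kappa<\beta^2/2$. ∎

Symmetrizing this rule and inserting it in Section 4, with $n$ and then $L$ large, gives explicit policies that beat the conjectured optimum.

## 7. The old lower bound is not tight: $\kappa>4/(9\pi)$

Put $r=(3/\pi)^{1/3}$, so that $r<1$ and $4r^3/27=4/(9\pi)$. We must show that $I>r$. We first recover $I\ge r$ by a pair count in the spirit of [4], and then exclude equality.

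Let $L\to\infty$ with $\delta=L^{-1/2}$. By Lemma 4(b) and (4), we can choose episodes with $\mathsf w+\mathsf d\to I$. For a random total $U$, write $\langle U\rangle=\mathbb EU/(n\delta L^2)$ for its mean per point.

**Pair counting.** Two points *coexist* if they belong to a common $X_k$. In that case either they lie in the same layer, or one lies in $\Pi^j$ and the other in $R_{j-1}$ for some $j$.

Let $g\ge0$ be a fixed bounded function on $[0,\infty)$ with bounded support, and put $\gamma=\int_{\mathbb R^2}g(|z|)\,dz$. Write $|e|$ for the distance between the two points of a pair $e$. For large $L$,
$$
\Big\langle\sum_{e\text{ coexisting}}g(|e|)\Big\rangle
=\frac{\gamma}{n\delta L^2}\sum_j\Big(\delta\,\mathbb E|R_{j-1}|+\tfrac12\delta^2L^2\Big)\le\gamma\,\mathsf w. \tag{14}
$$

List each $S_k$ in the order of an optimal tour, from any starting point, to obtain a path. Call the edges of these paths *links*. Every link is a coexisting pair. There are at most $n$ paths and $\delta L^2\to\infty$, so the mean number of links per point is $1-o(1)$.

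Take $g(s)=(r-s)_+$, for which $\gamma=\pi r^3/3=1$. Since $s=r-g(s)+(s-r)_+$, inequality (14) gives
$$
\mathsf w+\mathsf d\ge r+A+B-o(1),
$$
where
$$
A=\Big\langle\sum_{e\text{ link}}(|e|-r)_+\Big\rangle,\qquad
B=\Big\langle\sum_{e\text{ coexisting, not a link}}(r-|e|)_+\Big\rangle .
$$
Hence $I\ge r$.

Suppose that $I=r$. Then $A\to0$, $B\to0$, and $\mathsf w\le1$ eventually. We show that $B$ stays bounded away from zero.

**Most links are short.** Call a link *short* if its length is less than $r_0=r-0.01$. By (14), the mean number per point of links with length in $[r_0,\,r+0.01]$ is at most $0.04\pi r<0.13$. Since $A\to0$, longer links contribute $o(1)$.

A *window* is a run of six consecutive points of a path. There are $1-o(1)$ windows per point, and each link lies in at most five windows. So at least $0.35-o(1)$ windows per point have only short links.

**Few such windows have two recent arrivals.** Let $K=\lceil10^{-4}/\delta\rceil$. Call a point of $S_k$ *old* if it arrived in a layer $j\le k-K$, and *recent* otherwise.

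Two recent points in a window with only short links are at distance less than $5$, and their layers differ by less than $K$. The mean number per point of all pairs with these two properties is at most $25\pi K\delta$. Each pair lies in at most five windows, and $125\pi K\delta<0.04$ eventually.

So eventually at least $0.3$ windows per point have only short links and at most one recent point. One half of such a window consists of three consecutive old points joined by short links. Each such triple arises from at most two windows. Hence the mean number per point of centers of such triples is at least $0.15$.

**These centers force unused close pairs.** Call $x$ *saturated at step $j$* if $x\in R_{j-1}$ and at least two other points of $R_{j-1}$ lie within distance $r_0$ of $x$. The center of each triple above is saturated at the last $K$ steps up to and including its removal.

Count the ordered pairs $(x,y)$ such that, for some $j$, the point $x$ is saturated at step $j$ and $y\in\Pi^j$ lies within distance $r_0$ of $x$. Saturation is determined by $R_{j-1}$, which is independent of $\Pi^j$. So the mean number of these pairs per point is at least
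$$
0.15\,K\delta\,\pi r_0^2\ \ge\ c_1:=1.5\cdot10^{-5}\,\pi r_0^2 .
$$

If $x$ is the first entry of $s\ge1$ such pairs, then it coexists with at least $s+2$ points within distance $r_0$. At most two of them are joined to $x$ by links. So there are at least $c_1/2$ unordered coexisting pairs per point that are not links and have length at most $r_0$. Thus $B\ge0.01\,c_1/2$, which contradicts $B\to0$.

Therefore $I>r$. Together with Section 6, this proves Theorem 2. ∎

## References

1. J. Beardwood, J. H. Halton and J. M. Hammersley, The shortest path through many points, *Proc. Cambridge Philos. Soc.* 55 (1959), 299–327.
2. D. J. Bertsimas and G. van Ryzin, A stochastic and dynamic vehicle routing problem in the Euclidean plane, *Oper. Res.* 39 (1991), 601–615.
3. D. J. Bertsimas and G. van Ryzin, Stochastic and dynamic vehicle routing in the Euclidean plane with multiple capacitated vehicles, *Oper. Res.* 41 (1993), 60–76.
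4. D. J. Bertsimas and G. van Ryzin, Stochastic and dynamic vehicle routing with general demand and interarrival time distributions, *Adv. Appl. Probab.* 25 (1993), 947–978.
5. F. Bullo, E. Frazzoli, M. Pavone, K. Savla and S. L. Smith, Dynamic vehicle routing for robotic systems, *Proc. IEEE* 99 (2011), 1482–1504.
6. G. P. Cachon, B. Cetin and S. H. Yu, Service location flexibility in dynamic vehicle routing, arXiv:2611.31596 (2026).
7. J. Cai, M. Rosenbaum and P. Tankov, Asymptotic lower bounds for optimal tracking: a linear programming approach, arXiv:1510.04295 (2015).
8. Z. Dong and J. Cao, New bounds for the Euclidean TSP constant, arXiv:2610.02809 (2026).
9. L. Few, The shortest path and the shortest road through $n$ points, *Mathematika* 2 (1955), 141–144.
10. A. Frieze and W. Pegden, Separating subadditive Euclidean functionals, *Random Structures Algorithms* 51 (2017), 375–403.
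11. R. M. Karp, Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane, *Math. Oper. Res.* 2 (1977), 209–224.
12. J. F. C. Kingman, Some inequalities for the queue GI/G/1, *Biometrika* 49 (1962), 315–324.
13. T. G. Kurtz and R. H. Stockbridge, Stationary solutions and forward equations for controlled and singular martingale problems, *Electron. J. Probab.* 6 (2001), 1–52.
14. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2018.
15. R. M. Loynes, The stability of a queue with non-independent inter-arrival and service times, *Proc. Cambridge Philos. Soc.* 58 (1962), 497–520.
16. A. S. Manne, Linear programming and sequential decisions, *Management Sci.* 6 (1960), 259–267.
17. M. Pavone, E. Frazzoli and F. Bullo, Adaptive and distributed algorithms for vehicle routing in a stochastic and dynamic environment, *IEEE Trans. Automat. Control* 56 (2011), 1259–1274; arXiv:0903.3624.
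18. M. Pavone, S. L. Smith, F. Bullo and E. Frazzoli, Dynamic multi-vehicle routing with multiple classes of demands, arXiv:0903.2695 (2009).
19. H. Xu, *Optimal Policies for Stochastic and Dynamic Vehicle Routing Problems*, Ph.D. thesis, MIT, 1994.
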